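\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ps}{\mathrm{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
\begin{document}

\title{Lower and upper bounds from triangle defects under minimum-error
quantum state discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the optimal success probability of discriminating $r\geq2$ quantum
states with arbitrary priors, using only their pairwise trace distances. The
bounds of Loubenets, of Lee and Lami, and of Weiner are nondecreasing in these
distances. Our bounds also use the defects in the triangle inequality. They are
never weaker than those three, and on explicit ensembles they estimate the
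advantage over blind guessing better than every nondecreasing bound, by a factor
of order $r$. The new lower and upper bounds coincide if the distances are
additive along a tree of states and every other state lies metrically between
two states of the tree. In general they differ by square roots of the defects.
The square root is necessary already for four states, although linear
corrections suffice for commuting states.
\end{abstract}

\section{Introduction}

The theory of optimal quantum state discrimination goes back to Helstrom,
Holevo, and Yuen, Kennedy and Lax \cite{Hel,Hol,YKL}. Suppose that a system is
prepared in one of the states $\rho_1,\dots,\rho_r$ with probabilities
$q_1,\dots,q_r$, and put $A_i=q_i\rho_i$. The optimal success probability is
\[
\Ps=\max\Big\{\sum_i\tr A_iM_i:\ M_i\geq0,\ \sum_iM_i=\I\Big\}.
\]
We use its dual form.

\begin{theorem}[\cite{Hol,YKL}]\label{dual}
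$\Ps=\min\{\tr\Lambda:\ \Lambda\geq A_i\text{ for all }i\}$.
\end{theorem}

Write $X=X^+-X^-$ for the decomposition of a Hermitian operator into its positive
and negative parts, and let
\begin{gather*}
d_{ik}=\|A_i-A_k\|_1,\qquad
b_{ik}=\tr(A_i-A_k)^+=\tfrac12(d_{ik}+q_i-q_k),\\
e_{ik}=q_i-b_{ik}=\tfrac12(q_i+q_k-d_{ik}),\qquad E=\sum_{i<k}e_{ik}.
\end{gather*}
For $r=2$, Helstrom's formula gives $\Ps=1-e_{12}$. For $r>2$, the priors and the
distances $d_{ik}$ do not determine $\Ps$ in general. Loubenets \cite{Lou} proved
\begin{equation}\label{lou}
\mathfrak L_{\rm L}:=\max_j\Big\{q_j+\frac1{r-1}\sum_ib_{ij}\Big\}
\ \leq\ \Ps\ \leq\ Q_{\rm L}:=1-\frac2rE .
\end{equation}
The bound $Q_{\rm QL}=\min_j\{q_j+\sum_ib_{ij}\}$ of Qiu and Li \cite{QL} is at
most $Q_{\rm L}$. Weiner \cite{Wei}, working with equal priors, obtained the
stronger quantum version of Hunter's inequality \cite{Hun},
\begin{equation}\label{wei}
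\Ps\leq Q_{\rm W}:=1-\max_T\sum_{\{i,k\}\in T}e_{ik},
\end{equation}
where $T$ runs over the spanning trees on $\{1,\dots,r\}$. On the other side,
Cheng and Liu \cite{CL} proved $\Ps\geq1-8E$, settling a conjecture of Audenaert
and Mosonyi \cite{AM}. Lee and Lami \cite{LL} found the optimal universal
coefficient:
\begin{equation}\label{ll}
\Ps\geq\mathfrak L_{\rm LL}:=1-4E .
\end{equation}
Other analytical bounds \cite{BK,Tys,NUK} need more information about the states
than their distances.

All the bounds displayed above are \emph{monotone}: for fixed priors, they are
nondecreasing in every $d_{ik}$. We show that this is a real limitation. No
monotone upper bound improves on \eqref{wei}, and no monotone lower bound
certifies much more than the best single pair does when the states are close.

Below we derive lower bounds (Theorems \ref{tree} and \ref{star}) and an upper
bound (Theorem \ref{upper}) that are not monotone, and we compare them with the
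known ones (Propositions \ref{p1} and \ref{p2}). Together they give $\Ps$ exactly
for a class of distance matrices (Corollary \ref{c1}), and their corrections have
the optimal order (Proposition \ref{p3}).

The proofs are written for finite dimension. Those of Theorems
\ref{tree}--\ref{upper} do not use $\sum_iq_i=1$, so these theorems extend to
separable spaces by truncation and trace-norm continuity. We put $0/0=0$.

\section{New lower bounds}

For $Y,Z\geq0$ let $F(Y,Z)=\|\sqrt Y\sqrt Z\|_1$ and
\[
e(Y,Z)=\tfrac12(\tr Y+\tr Z-\|Y-Z\|_1)
=\min_{0\leq M\leq\I}\{\tr Y(\I-M)+\tr ZM\}.
\]
We need the following standard facts \cite{Wat,AM}. First,
$F(yy^*,zz^*)=\|y^*z\|_1$, and therefore $F(Y,Z)^2\leq\tr Y\tr Z$. Second,
\begin{equation}\label{add}
F(Y,Z+Z')\leq F(Y,Z)+F(Y,Z'),\quad F(Y+Y',Z+Z')\geq F(Y,Z)+F(Y',Z').
\end{equation}
Third, the Fuchs--van de Graaf inequalities hold: with $e=e(Y,Z)$,
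\begin{equation}\label{fvg}
e\leq F(Y,Z)\leq\sqrt{e(\tr Y+\tr Z-e)} .
\end{equation}

\begin{lemma}\label{defect}
Let $Y_1,\dots,Y_n$ be Hermitian, and let $\Pi$ project onto the support of
$(\sum_tY_t)^+$. Then
\[
\sum_t\big[\tr Y_t^+(\I-\Pi)+\tr Y_t^-\Pi\big]
=\frac12\Big(\sum_t\|Y_t\|_1-\Big\|\sum_tY_t\Big\|_1\Big).
\]
\end{lemma}

\begin{proof}
The $t$-th bracket equals $\tr Y_t^+-\tr Y_t\Pi$, so the left-hand side is
$\sum_t\tr Y_t^+-\tr(\sum_tY_t)^+$. Now use $\tr Y^+=\frac12(\|Y\|_1+\tr Y)$.
\end{proof}

Let $T$ be a tree on a nonempty set $S\subseteq\{1,\dots,r\}$. For $i,k\in S$,
let $\ell_{ik}$ be the sum of the distances $d$ over the edges of the path from
$i$ to $k$. Define the \emph{value} of the tree and its \emph{defects} by
\[
U_T=\sum_{i\in S}q_i-\sum_{\{i,k\}\in T}e_{ik},\qquad
\delta_{ik}=\tfrac12(\ell_{ik}-d_{ik})\geq0 .
\]
For distinct nonadjacent $i,k$, let $i'$ and $k'$ be the neighbours of $i$ and
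$k$ on their path. Put $Z_{ik}=(A_i-A_{i'})^+$, $Z_{ki}=(A_k-A_{k'})^+$, and
\[
f_{ik}=\sqrt{\eta\,(b_{ii'}+b_{kk'}-\eta)},\qquad
\eta=\min\{\delta_{ik},b_{ii'},b_{kk'}\}.
\]
Thus $f_{ik}$ depends only on priors and distances. Apply Lemma \ref{defect} to
the increments of $A$ along the path from $i$ to $k$. Here $Y_1^-=Z_{ik}$ and
$Y_n^+=Z_{ki}$, so $e(Z_{ik},Z_{ki})\leq\delta_{ik}$, and hence
$e(Z_{ik},Z_{ki})\leq\eta$. The function $x(b_{ii'}+b_{kk'}-x)$ increases up to
$x=\min\{b_{ii'},b_{kk'}\}$, so \eqref{fvg} gives
\begin{equation}\label{ff}
F(Z_{ik},Z_{ki})\leq f_{ik}\leq
\min\Big\{\sqrt{b_{ii'}b_{kk'}},\ \sqrt{\delta_{ik}(b_{ii'}+b_{kk'})}\Big\}.
\end{equation}

Choose a root $j\in S$. For $v\neq j$, let $p(v)$ be the parent of $v$ and
$X_v=A_v-A_{p(v)}$. Then
\[
U_T=q_j+B,\qquad B:=\sum_{v\neq j}\tr X_v^+=\sum_{v\neq j}b_{v\,p(v)} .
\]
Let $\Phi_1$ be the sum of $f_{ik}$ over the unordered nonadjacent pairs in which
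one vertex is an ancestor of the other. Let $\Phi_2$ be the sum over the
remaining nonadjacent pairs, which we call incomparable.

\begin{theorem}[Tree lower bound]\label{tree}
For arbitrary states and priors and for every rooted tree $T$,
\begin{equation}\label{low}
\Ps\ \geq\ q_j+\frac{\max\{B-\Phi_1,0\}^2}{B+2\Phi_2}\ \geq\ U_T-2(\Phi_1+\Phi_2).
\end{equation}
The same holds with every $f_{ik}$ replaced by $F(Z_{ik},Z_{ki})$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be optimal in Theorem \ref{dual}, and put $R_u=\Lambda-A_u\geq0$.
Let $D(u)$ be the set of strict descendants of $u$. Working from the leaves to
the root, we construct operators $W_u\geq0$ such that
\begin{align*}
\text{(a)}\quad&F(R_u,W_u)\geq\sum_{v\in D(u)}\tr X_v^+
-\sum_{s\in D(u)}\sum_{v\in D(s)}F(X_s^-,X_v^+),\\
\text{(b)}\quad&\tr W_u\leq\sum_{v\in D(u)}\tr X_v^+
+2\sum_{\substack{\{v,v'\}\subseteq D(u)\\ \text{incomparable}}}F(X_v^+,X_{v'}^+),\\
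\text{(c)}\quad&F(N,W_u)\leq\sum_{v\in D(u)}F(N,X_v^+)\quad\text{for all }N\geq0 .
\end{align*}
If $u$ has no children, take $W_u=0$. Otherwise put $V_s=W_s+X_s^+$ for each
child $s$ of $u$. By (c) and \eqref{add},
\begin{equation}\label{cc}
F(N,V_s)\leq\sum_{v\in D(s)\cup\{s\}}F(N,X_v^+)\quad\text{for all }N\geq0 .
\end{equation}
We have $R_u+X_s^-=R_s+X_s^+$ and $F(X_s^-,X_s^+)=0$. Hence \eqref{add} and
\eqref{cc} give
\begin{align}
F(R_u,V_s)&\geq F(R_s+X_s^+,W_s+X_s^+)-F(X_s^-,V_s)\notag\\
&\geq F(R_s,W_s)+\tr X_s^+-\sum_{v\in D(s)}F(X_s^-,X_v^+).\label{step}
\end{align}
As in Uhlmann's theorem, choose unitaries $O_s$ with
$\tr(\sqrt{R_u}\sqrt{V_s}\,O_s)=F(R_u,V_s)$. Set
\[
z=\sum_s\sqrt{V_s}\,O_s,\qquad W_u=zz^*,
\]
where $s$ runs over the children of $u$. Then $F(N,W_u)=\|\sqrt N z\|_1$, so the
triangle inequality and \eqref{cc} give (c). Next,
$F(R_u,W_u)\geq|\tr\sqrt{R_u}\,z|=\sum_sF(R_u,V_s)$. With \eqref{step} and the
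induction hypothesis, this gives (a). Finally,
\[
\tr W_u\leq\sum_s\tr V_s+\sum_{s\neq s'}F(V_s,V_{s'}).
\]
Applying \eqref{cc} to both arguments of $F(V_s,V_{s'})$, and using (b) for the
children, gives (b).

Now take $u=j$. A pair $(s,v)$ in (a) corresponds bijectively to the nonadjacent
pair $\{p(s),v\}$, for which $Z_{p(s)v}=X_s^-$ and $Z_{v\,p(s)}=X_v^+$. For
incomparable $v,v'$ we have $Z_{vv'}=X_v^+$. So by \eqref{ff},
$F(R_j,W_j)\geq B-\Phi_1$ and $\tr W_j\leq B+2\Phi_2$. Since
$F(R_j,W_j)^2\leq\tr R_j\tr W_j$ and $\tr R_j=\Ps-q_j$, the first inequality in
\eqref{low} follows. The second follows from $\max\{x,0\}^2/y\geq2x-y$.
\end{proof}

The correction in \eqref{low} contains one square root for every pair. For a
star, we can instead use the total defect, with constants independent of $r$. The
obstacle is that the operators $A_i-A_j$ are indefinite, so a measurement that
separates their positive parts may also respond to their negative parts. The next
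lemma controls this effect.

\begin{lemma}\label{leak}
Let $X$ be Hermitian, $b=\tr X^+$ and $c=\tr X^-$. Let $R\geq0$, $R\geq X$ and
$0\leq M\leq\I$. Then $y=\max\{b-\tr RM,0\}$ and $\varepsilon=\tr X^+(\I-M)$
satisfy
\[
y^2\leq\varepsilon(y+c).
\]
Consequently, $e(X^+,R)\geq b^2/(b+c)$.
\end{lemma}

\begin{proof}
Put $Y=\sqrt MX^+\sqrt M$, $Z=\sqrt MX^-\sqrt M$ and $\theta=e(Y,Z)$. The operator
$\sqrt MR\sqrt M$ dominates both $0$ and $Y-Z$. Therefore
$\tr RM\geq\tr(Y-Z)^+=b-\varepsilon-\theta$, and so $y\leq\varepsilon+\theta$.
Using \eqref{fvg}, $X^+X^-=0$, the Cauchy--Schwarz inequality and
$\theta\leq\tr Z$, we get
\[
\theta\leq\big\|\sqrt{X^+}M\sqrt{X^-}\big\|_1
=\big\|\sqrt{X^+}(\I-M)\sqrt{X^-}\big\|_1
\leq\sqrt{\varepsilon(c-\tr Z)}\leq\sqrt{\varepsilon(c-\theta)} .
\]
Thus $y(y-\varepsilon)\leq(\varepsilon+\theta)\theta\leq\varepsilon c$, which is
the first claim. Since $y\leq b$, it implies
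\[
\varepsilon+\tr RM\geq\frac{y^2}{y+c}+b-y=b-\frac{yc}{y+c}\geq\frac{b^2}{b+c}.
\]
Minimizing over $M$ gives the second claim.
\end{proof}

Fix a centre $j\in\{0,1,\dots,r\}$, where $j=0$ refers to $A_0=0$, $q_0=0$. With
$i,k$ running over $\{1,\dots,r\}\setminus\{j\}$, put
\[
g_{ik}=\tfrac12(d_{ij}+d_{kj}-d_{ik}),\quad G=\sum_{i<k}g_{ik},\quad
B=\sum_ib_{ij},\quad C=\sum_ib_{ji}.
\]

\begin{theorem}[Star lower bounds]\label{star}
For arbitrary states and priors, every centre $j$ and all weights $w_i\geq0$,
\begin{align}
\Ps&\geq q_j+\frac{\big(\sum_iw_i\,b_{ij}^2/d_{ij}\big)^2}
{\sum_iw_i^2b_{ij}+4\sum_{i<k}w_iw_kg_{ik}},\label{ratio}\\
\Ps&\geq q_j+B-2G-2\sqrt{G(G+C)} .\label{root}
\end{align}
Both hold with $g_{ik}$ replaced by $e\big((A_i-A_j)^+,(A_k-A_j)^+\big)$.
\end{theorem}

\begin{proof}
Let $X_i=A_i-A_j$ and $R=\Lambda-A_j$, with $\Lambda$ optimal. Then $R\geq0$,
$R\geq X_i$ and $\tr R=\Ps-q_j$. Lemma \ref{defect}, applied to $-X_i$ and $X_k$,
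gives $e(X_i^+,X_k^+)\leq g_{ik}$. This is the only property of $g_{ik}$ that we
use.

For $Y,Z\geq0$ with eigenvalues $\lambda_a,\mu_b$ and orthonormal eigenvectors
$u_a,v_b$, let
\[
H(Y,Z)=\sum_{a,b}\frac{2\lambda_a\mu_b}{\lambda_a+\mu_b}|\langle u_a|v_b\rangle|^2
=2\int_0^\infty\tr\big(Y\mathrm e^{-tY}Z\mathrm e^{-tZ}\big)\,dt .
\]
The harmonic-mean theorem of Cheng and Liu \cite{CL}, with equal weights, states
that $e(Y,Z)\leq H(Y,Z)\leq2e(Y,Z)$. The integral shows that $H$ is a positive
semidefinite kernel, and $H(Y,Y)=\tr Y$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_iw_iH(X_i^+,R)\Big)^2\leq\tr R\,\sum_{i,k}w_iw_kH(X_i^+,X_k^+).
\]
Lemma \ref{leak} gives $H(X_i^+,R)\geq b_{ij}^2/d_{ij}$, and for $i\neq k$ we have
$H(X_i^+,X_k^+)\leq2g_{ik}$. This proves \eqref{ratio}.

Inequality \eqref{ll} is homogeneous, so it applies to the positive operators
$X_i^+$. It provides a measurement $(M_i)$ whose errors
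$\varepsilon_i=\tr X_i^+(\I-M_i)$ sum to at most $4G$. Let
$y_i=\max\{b_{ij}-\tr RM_i,0\}$ and $y=\sum_iy_i$, so that $y\geq B-\tr R$. By
Lemma \ref{leak},
\[
y\leq\sum_i\sqrt{\varepsilon_i(y_i+b_{ji})}\leq\sqrt{4G(y+C)} .
\]
Hence $y\leq2G+2\sqrt{G(G+C)}$, which proves \eqref{root}.
\end{proof}

The quotients in \eqref{low} and \eqref{ratio} have the second-moment form of the
Chung--Erd\H os inequality \cite{CE}. A related bound for pure states in terms of
overlaps is due to Montanaro \cite{Mon}.

\begin{remark}
For equal priors and $j\geq1$, \eqref{ratio} with $w_i=1$ and the Qiu--Li bound
give
\[
\frac{B^2}{4(B+4G)}\leq\Ps-\frac1r\leq B .
\]
The ratio of the two sides is $4(1+4G/B)$, whereas it is $r-1$ for the term
$B/(r-1)$ in \eqref{lou}.
\end{remark}

Let $\mathfrak L_{\rm new}$ be the best of the bounds in Theorems \ref{tree} and
\ref{star}.

\begin{proposition}\label{p1}
(i) $\mathfrak L_{\rm new}\geq\mathfrak L_{\rm L}$ and
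$\mathfrak L_{\rm new}\geq\mathfrak L_{\rm LL}$. The second inequality is strict
whenever $E>0$.

(ii) Let the priors be equal and
$\Delta=\max_{i,k}\frac12\|\rho_i-\rho_k\|_1<1$. Then every monotone lower bound
valid for all ensembles is at most $1/(r(1-\Delta))$.
\end{proposition}

\begin{proof}
(i) For the spanning star rooted at its centre $j$, we have $\Phi_1=0$. By
\eqref{ff}, $B+2\Phi_2\leq(\sum_i\sqrt{b_{ij}})^2\leq(r-1)B$. So \eqref{low} is at
least $q_j+B/(r-1)$. For $j=0$ we have $g_{ik}=e_{ik}$, $B=1$ and $C=0$. Then
\eqref{root} becomes \eqref{ll}, and \eqref{ratio} with $w_i=1$ becomes
$1/(1+4E)$, which exceeds $1-4E$ if $E>0$.

(ii) Let $\mu$ be the law of $r$ independent bits $x_i$, each equal to $1$ with
probability $1-\Delta$. The commuting states $\rho_i'(x)=x_i\mu(x)/(1-\Delta)$
satisfy $\frac12\|\rho_i'-\rho_k'\|_1=\Delta$ for $i\neq k$, so a monotone bound is
at least as large for them as for the given states. Theorem \ref{dual} with
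$\Lambda=\mu/(r(1-\Delta))$ bounds their success probability by $1/(r(1-\Delta))$.
\end{proof}

\section{New upper bound}

Let $T$ again be a tree on $S$. For $v\notin S$ and $a,c\in S$, put
\[
\kappa_v(a,c)=g+\sqrt{g\,\frac{d_{av}d_{vc}}{d_{av}+d_{vc}}}
+\sqrt{\delta_{ac}\ell_{ac}},\qquad g=\tfrac12(d_{av}+d_{vc}-d_{ac}).
\]
The last term vanishes if $a$ and $c$ are adjacent.

\begin{theorem}[Upper bound]\label{upper}
For arbitrary states and priors and for every tree $T$,
\begin{equation}\label{up}
\Ps\leq U_T+\sum_{v\notin S}\ \min_{a,c\in S}\kappa_v(a,c).
\end{equation}
\end{theorem}

Attaching a vertex to a pair of earlier vertices is the idea of the classical
cherry-tree bounds \cite{BP}. Enlarging a dual operator by positive parts was
used in \cite{NUK}. The point of \eqref{up} is that the cost is expressed through
pairwise distances alone.

\begin{proof}
Root $T$ at $j$ and put $\Lambda_T=A_j+\sum_{v\in S\setminus\{j\}}X_v^+$, so that
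$\tr\Lambda_T=U_T$. This operator does not depend on the root, because
$A_j+(A_k-A_j)^+=A_k+(A_j-A_k)^+$. In particular, $\Lambda_T\geq A_a$ for all
$a\in S$. Therefore $\Lambda_T+\sum_{v\notin S}(A_v-\Lambda_T)^+$ is feasible in
Theorem \ref{dual}. The function $\tau(X)=\tr X^+=\max_{0\leq M\leq\I}\tr XM$ is
monotone and subadditive, and it remains to show that
$\tau(A_v-\Lambda_T)\leq\kappa_v(a,c)$.

Let $Y_1,\dots,Y_n$ be the increments of $A$ along the path from $a$ to $c$, and
let $W=\sum_tY_t^+$. Rooting $T$ at $a$ shows that $\Lambda_T\geq A_a+W$. Put
$Y=A_v-A_a$, $Z=A_c-A_v$ and $K=Y+Z=\sum_tY_t$. Let $\Pi$ project onto the support
of $K^+$, and let $\bar\Pi=\I-\Pi$. Then
\begin{equation}\label{split}
\tau(A_v-\Lambda_T)\leq\tau(Y-K^+)+\tau(K^+-W).
\end{equation}

Since $K^+=\Pi K\Pi$, we have
\[
Y-K^+=-\Pi Z\Pi+\bar\Pi Y\bar\Pi+(\Pi Y\bar\Pi+\bar\Pi Y\Pi).
\]
The operator in parentheses has $\tau$ equal to $h=\|\Pi Y\bar\Pi\|_1$. Let
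$g_Y=\tr Y^+\bar\Pi+\tr Y^-\Pi$, and define $g_Z$ in the same way. Lemma
\ref{defect} gives $g_Y+g_Z=g$, so
\[
\tau(Y-K^+)\leq\tr Z^-\Pi+\tr Y^+\bar\Pi+h\leq g+h .
\]
Two applications of the Cauchy--Schwarz inequality give
\[
h\leq\sqrt{\tr Y^+\Pi\,\tr Y^+\bar\Pi}+\sqrt{\tr Y^-\Pi\,\tr Y^-\bar\Pi}
\leq\sqrt{g_Yd_{av}} .
\]
Because $\Pi K\bar\Pi=0$, we also have $h=\|\Pi Z\bar\Pi\|_1\leq\sqrt{g_Zd_{vc}}$.
Combining the two estimates, $h^2(d_{av}+d_{vc})\leq g\,d_{av}d_{vc}$.

For the second term in \eqref{split}, the inequality $K\leq W$ gives
\[
K^+-W\leq\Pi W\Pi-W\leq-(\Pi W\bar\Pi+\bar\Pi W\Pi).
\]
Hence $\tau(K^+-W)\leq\|\Pi W\bar\Pi\|_1\leq\sqrt{\tr W\,\tr W\bar\Pi}$. Here
$\tr W\leq\ell_{ac}$, and $\tr W\bar\Pi\leq\delta_{ac}$ by Lemma \ref{defect}.
\end{proof}

Let $Q_{\rm new}$ be the minimum of the right-hand side of \eqref{up} over all $S$
and $T$.

\begin{proposition}\label{p2}
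(i) $Q_{\rm new}\leq Q_{\rm W}\leq Q_{\rm QL}\leq Q_{\rm L}$.

(ii) Every monotone upper bound valid for all ensembles is at least $Q_{\rm W}$.
\end{proposition}

\begin{proof}
(i) Spanning trees in \eqref{up} give $Q_{\rm W}$, and spanning stars give
$Q_{\rm QL}$. The average value of the $r$ spanning stars is $Q_{\rm L}$.

(ii) For $t\geq0$, let $\Gamma_t$ be the graph with vertices $\{i:q_i>t\}$ and
edges $\{\{i,k\}:e_{ik}>t\}$. It is well defined because
$e_{ik}\leq\min\{q_i,q_k\}$. Take as outcomes the pairs $(t,K)$, where $K$ is a
component of $\Gamma_t$, with Lebesgue measure in $t$. Let $A_i'(t,K)$ be $1$ if
$i\in K$ and $0$ otherwise. Only finitely many graphs occur, so this is a finite
commuting ensemble. Its priors are $q_i$, and $e_{ik}'\geq e_{ik}$, that is,
$d_{ik}'\leq d_{ik}$.

Its success probability is the integral over $t$ of the number of components of
$\Gamma_t$. Let $T$ be a maximizing tree in \eqref{wei}. By the exchange property
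of maximum spanning trees, the edges of $T$ with $e_{ik}>t$ form a spanning tree
of each component of $\Gamma_t$. The integral therefore equals
$\sum_iq_i-\sum_{T}e_{ik}=Q_{\rm W}$. A monotone upper bound is thus at least
$Q_{\rm W}$ at $d'$, and hence also at $d$.
\end{proof}

\section{General relations}

Theorems \ref{tree} and \ref{upper} combine as follows.

\begin{corollary}\label{c1}
For arbitrary states and priors and for every tree $T$ on
$S\subseteq\{1,\dots,r\}$,
\begin{equation}\label{two}
U_T-2\sum_{\{i,k\}}\sqrt{\delta_{ik}(b_{ii'}+b_{kk'})}\ \leq\ \Ps\ \leq\
U_T+\sum_{v\notin S}\min_{a,c\in S}\kappa_v(a,c),
\end{equation}
where the first sum is over the nonadjacent pairs of $T$. Suppose that all
$\delta_{ik}$ vanish and that every $v\notin S$ satisfies $d_{av}+d_{vc}=d_{ac}$
for some $a,c\in S$. Then $\Ps=U_T$. For equal priors this reads
\[
\Ps=\frac1r\Big(1+\frac12\sum_{\{i,k\}\in T}\|\rho_i-\rho_k\|_1\Big).
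\]
\end{corollary}

For $r=2$ this is Helstrom's formula. We can also decide when the bound
\eqref{wei} is attained.

\begin{corollary}\label{c2}
(i) For a spanning tree $T$, we have $\Ps=U_T$ if and only if $Z_{ik}Z_{ki}=0$ for
all nonadjacent $i,k$.

(ii) Let the priors be equal and $\Ps\leq2/r$. All ensembles with the given priors
and distances attain $Q_{\rm W}$ if and only if some spanning tree has all defects
zero.
\end{corollary}

\begin{proof}
(i) Sufficiency follows from Theorem \ref{upper} and the fidelity form of Theorem
\ref{tree}. Conversely, let $\Ps=U_T$ and let $(M_v)$ be optimal. Then
$\tr(\Lambda_T-A_v)M_v=0$ for every $v$. Rooting $T$ at $v$ writes $\Lambda_T-A_v$
as a sum of positive operators, one for each edge, and at least one of $Z_{ik}$,
$Z_{ki}$ is among them. Hence $Z_{ik}M_vZ_{ki}=0$. Now sum over $v$.

(ii) Sufficiency follows from Corollary \ref{c1}. For necessity, let $T$ be optimal
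in \eqref{wei}. By Theorem \ref{dual}, there is an operator $\Omega$ with
$\tr\Omega=2/r$ and $\Omega\geq A_i$ for all $i$. The ensemble $(\Omega-A_i)$ has
the same priors and distances as $(A_i)$, so both attain $U_T$. Let
$Y_1,\dots,Y_n$ be the increments of $A$ along any path of $T$. Part (i), applied
to the two ensembles, gives $Y_s^-Y_t^+=0$ and $Y_s^+Y_t^-=0$ for $s<t$. So
$\sum_tY_t^+$ and $\sum_tY_t^-$ are orthogonal, and
$\|\sum_tY_t\|_1=\sum_t\|Y_t\|_1$.
\end{proof}

For commuting states, linear corrections suffice in \eqref{two}. In the proof of
Theorem \ref{upper} the off-diagonal blocks vanish, so $\kappa_v$ may be replaced
by $g$. For the lower bound, fix an outcome $x$ and a level $t\geq0$, and suppose
that the vertices with $A_i(x)>t$ form $\nu\geq1$ components of $T$. Then $U_T$
counts $(x,t)$ exactly $\nu$ times, and $\Ps$ counts it once. At least $\nu-1$
pairs $\{i,k\}$ lie above the level while $i'$ and $k'$ do not. Integration gives
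$U_T-\Ps\leq\sum e(Z_{ik},Z_{ki})\leq\sum\delta_{ik}$. For noncommuting states the
square roots cannot be avoided.

\begin{proposition}\label{p3}
Let $0<\epsilon\leq1/2$.

(i) There are four equiprobable states and a spanning star with
$U_T-\Ps\geq\epsilon^2/192$ and $\sum_{i<k}\delta_{ik}\leq\epsilon^4/12$. Hence the
exponent $1/2$ in the lower bound \eqref{two} cannot be increased, whatever
constant is allowed.

(ii) There are four qubit states and a one-edge tree for which $g=O(\epsilon^2)$
and $\Ps-U_T\geq\epsilon/7$, while the correction in \eqref{up} is at most
$\epsilon/7+O(\epsilon^2)$. Hence both the exponent and the coefficient of the
middle term of $\kappa_v$ are optimal.
\end{proposition}

\begin{proof}
(i) In $\mathbb C^6$, let $|u\rangle=(|1\rangle+|2\rangle)/\sqrt2$ and
$Y=\epsilon(\kb0u+\kb u0)-\kb uu$. Put
\[
X_2=\kb11-\kb33,\qquad X_3=\kb22-\kb44,\qquad X_4=Y+\kb55 .
\]
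Take $\rho_1=\I/6$, $\rho_i=\I/6+X_i/12$ for $i=2,3,4$, and the star with centre
$1$. Then $A_i-A_1=X_i/48$. The positive eigenvalue $\lambda$ of $Y$ satisfies
$\lambda(1+\lambda)=\epsilon^2$, so
$\epsilon^2-\epsilon^4\leq\lambda\leq\epsilon^2$. Also $48(U_T-\frac14)=3+\lambda$.
The positive operator
\[
R=\kb11+\kb22+\kb55+\tfrac12\epsilon^2\kb00
\]
dominates $X_2$, $X_3$ and $X_4$. For $X_4$, note that
$R-X_4\geq\frac12\kb\xi\xi$ with $|\xi\rangle=\epsilon|0\rangle-2|u\rangle$.
Theorem \ref{dual} with $\Lambda=A_1+R/48$ gives
$48(U_T-\Ps)\geq\lambda-\epsilon^2/2\geq\epsilon^2/4$.

Next, $\delta_{23}=0$ and $48\delta_{24}=48\delta_{34}=\lambda-\tr(Y-\kb11)^+$. The
test vector $|0\rangle+\sqrt2\,\epsilon|2\rangle$ shows that
$\tr(Y-\kb11)^+\geq\epsilon^2/(1+2\epsilon^2)$. Hence
$48\delta_{24}\leq2\epsilon^4$.

(ii) Let $14A_1=\operatorname{diag}(1,2)$, $14A_2=\operatorname{diag}(2,1)$ and
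$14A_{3,4}=2\I\pm\epsilon\sigma_x$, and let $T$ be the edge $\{1,2\}$. Then
$14U_T=4$. Helstrom's measurement for the pair $\{3,4\}$ gives
$14\Ps\geq4+2\epsilon$. For $v=3,4$ we have
$14d_{1v}=14d_{v2}=\sqrt{1+4\epsilon^2}$ and $14d_{12}=2$. Therefore
$14g=2\epsilon^2+O(\epsilon^4)$ and $14\kappa_v(1,2)=\epsilon+O(\epsilon^2)$.
\end{proof}

\subsection{Example}

Let $m\geq3$, $n\geq1$ and $0<\epsilon\leq1$. Choose orthonormal bases $(\phi_a)$
and $(\psi_a)$ of $\mathbb C^m$ with $\phi_a\perp\psi_a$, and put
$J_a=\kb{\phi_a}{\phi_a}-\kb{\psi_a}{\psi_a}$. The $J_a$ need not commute. On $n$
qubits, let $\Pi_0=\I$, and for $s\geq1$ let $\Pi_s$ project the $s$-th qubit onto
$|0\rangle$. Consider the $r=1+m(n+1)$ equiprobable states
\[
\rho_\circ=\frac{\I}{m2^n},\qquad
\rho_{a,s}=\frac{\I+\epsilon J_a\otimes\Pi_s}{m2^n},\qquad
1\leq a\leq m,\quad0\leq s\leq n .
\]
Write $D(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$. For distinct $s,t\geq1$,
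\[
D(\rho_\circ,\rho_{a,0})=\frac\epsilon m,\qquad
D(\rho_\circ,\rho_{a,s})=D(\rho_{a,s},\rho_{a,0})=D(\rho_{a,s},\rho_{a,t})
=\frac\epsilon{2m}.
\]
For $a\neq b$, the vectors $\phi_a,\psi_b$ are orthogonal to $\psi_a,\phi_b$. Hence,
for all $s,t$,
\[
D(\rho_{a,s},\rho_{b,t})=D(\rho_{a,s},\rho_\circ)+D(\rho_\circ,\rho_{b,t}).
\]
Corollary \ref{c1} applies to the star with centre $\rho_\circ$ and leaves
$\rho_{a,0}$. Both new bounds are therefore exact, and $r\Ps-1=\epsilon$.

All distances $D$ between distinct states lie in $[\epsilon/2m,\,2\epsilon/m]$, so
Propositions \ref{p1} and \ref{p2} limit every monotone bound. Moreover,
$\sum_aJ_a=0$ and $\sum_aJ_a^2=2\I$. Thus the average state is maximally mixed, and
$\sum_i\rho_i^2\leq(r+2\epsilon^2(n+1))\,\I/(m2^n)^2$. This limits the success
probability of the pretty good measurement \cite{BK} and Tyson's lower bound
$\big(\tr(\sum_iA_i^2)^{1/2}\big)^2$ \cite{Tys}. The resulting estimates of the
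advantage $r\Ps-1$ are as follows.
\begin{center}
\begin{tabular}{ll}
Bound & Estimate of $r\Ps-1$\\\hline
Pretty good measurement; Tyson's lower bound & at most $2\epsilon^2/m$\\
Any monotone lower bound, including $\mathfrak L_{\rm L}$, $\mathfrak L_{\rm LL}$
& at most $2\epsilon/(m-2\epsilon)$\\
$\mathfrak L_{\rm new}$ and $Q_{\rm new}$ & exactly $\epsilon$\\
Any monotone upper bound, including $Q_{\rm L}$, $Q_{\rm QL}$, $Q_{\rm W}$
& at least $(n+1)\epsilon/2$
\end{tabular}
\end{center}
For $n=1$, the new lower bound gains a factor of at least $(r-5)/4$ over every
monotone one. For $m=4$, the new upper bound gains a factor of at least $(r-1)/8$.
The new bounds are continuous in the distances, so gains of this order persist
under sufficiently small perturbations of the states.

\section{Conclusions}

We have obtained lower and upper bounds on the optimal success probability that
use the same data as \eqref{lou}: the priors and the pairwise trace distances.
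They are never weaker than the bounds of Loubenets, Qiu and Li, Lee and Lami, and
Weiner. On the advantage over blind guessing, they can improve on every monotone
bound by a factor of order $r$. They are exact under the tree condition of
Corollary \ref{c1}, and the square-root order of their corrections is optimal.

We do not claim that they always improve on bounds computed from the operators
themselves, such as those in \cite{BK,Tys,NUK}. The exact range of $\Ps$ for an
arbitrary matrix of trace distances is not determined here.

\end{document}
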